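# A short proof that the endomorphism discriminants of the reductions of a non-CM Drinfeld module grow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ψ be a rank 2 Drinfeld module over $\mathbb F_q(T)$, with $q$ odd and without complex multiplication. Cojocaru and Papikian proved that the discriminant $\Delta_p$ of the endomorphism ring of ψ modulo $p$ satisfies $|\Delta_p|\gg \log|p|/(\log\log|p|)^2$. We prove the stronger bound $|\Delta_p|\gg\log|p|/\log\log|p|$ in under a page, by comparing coefficients in the equation $u\psi_T=\psi_Tu$. The same computation gives a short proof of their density one theorem, without the open image theorem and without the square sieve.

## 1. Introduction

Let $q$ be odd, $A=\mathbb F_q[T]$, $F=\mathbb F_q(T)$ and $|a|=q^{\deg a}$. Fix a Drinfeld module over $F$,
$$\psi_T=T+g_1\tau+g_2\tau^2,\qquad g_2\ne0,\qquad \operatorname{End}_{\overline F}(\psi)=A .$$
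Implied constants depend only on $q$ and ψ.

A monic prime $p\in A$ is *good* if $g_1$ is integral at $p$ and $g_2$ is a unit at $p$. For such $p$ we use the following notation.

- $\bar\psi$ is the reduction of ψ over $\mathbb F_p=A/pA$.
- $E_p=\operatorname{End}_{\mathbb F_p}(\bar\psi)$, and $\Delta_p\in A$ is its discriminant.
- $X^2+a_pX+\mu_pp$ is the characteristic polynomial of the Frobenius $\pi_p=\tau^{\deg p}$.
- As an $A$-module via $\bar\psi$, we have $\mathbb F_p\cong A/d_{1,p}A\times A/d_{2,p}A$ with $d_{1,p}\mid d_{2,p}$.

**Theorem 1.** *For every good prime $p$,*
$$|\Delta_p|\gg\frac{\log|p|}{\log\log|p|}.$$

**Corollary 2.** *For every good prime $p$,*
$$|d_{2,p}|\gg |p|^{1/2}\left(\frac{\log|p|}{\log\log|p|}\right)^{1/2}.$$

**Theorem 3.** *For all integers $x,k\ge1$,*
$$\#\left\{p\text{ good}:\ \deg p=x,\ |\Delta_p|\le \frac{|a_p^2-4\mu_pp|}{q^{2k}}\right\}\ \ll\ kq^{-k/3}\,\frac{q^x}{x}.$$
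*Consequently, if $f$ is a positive function tending to infinity, then*
$$|\Delta_p|>\frac{|a_p^2-4\mu_pp|}{q^{f(\deg p)}}$$
*holds for a proportion $1-o(1)$ of the primes of degree $x$ as $x\to\infty$. It also holds on a set of primes of Dirichlet density 1.*

### Previous results

The best previous results, and the only previous proofs known to us, are those of Cojocaru and Papikian [CP22]. They prove Theorem 1 and Corollary 2 with $(\log\log|p|)^2$ in place of $\log\log|p|$, and they prove the second part of Theorem 3. (The arXiv statement of the latter misprints $a_p^2$ as $a_p$. Their abstract and proof have $a_p^2$.)

Their proof of the lower bound adapts Schoof's argument for elliptic curves [Sch]. It uses:

- a CM lifting theorem from [CP15];
- analytic uniformization and the class field theory of singular moduli;
- reduction of binary quadratic forms and the class number formula;
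- Gekeler's growth estimate for the $j$-function.

Their proof of the density theorem uses effective Chebotarev, the square sieve, and the degree bounds of Cojocaru and Jones [CJ]. Those bounds rest on the open image theorem of Pink and Rütsche [PR].

### What is new

Our proof of Theorem 1 uses none of these tools, and it saves a factor $\log\log|p|$. We solve the recurrence for the coefficients of an endomorphism of ψ, starting from the constant term $\sqrt{\Delta_p}$. The solution never terminates, because ψ has no complex multiplication. Modulo $p$ it does terminate. So $p$ divides an explicit nonzero polynomial of small degree (Proposition 4).

For Theorem 3 we keep the effective Chebotarev theorem for division fields, which holds with or without complex multiplication. Proposition 4 then replaces both the square sieve and the open image theorem.

Several ideas are borrowed. The plan of finding a small nonzero multiple of $p$ is Schoof's. The recurrence and the Carlitz denominators used below are classical; see [Gos, Chapters 3 and 4]. Lemma 5, which we reprove, and the fields $J_m$ come from [CP15]. Sorting primes by the index $b_p$ follows [CP22].

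## 2. Conventions

Conjugating ψ by the least common denominator $c$ of $g_1,g_2$ replaces $g_i$ by $c^{q^i-1}g_i$. Good primes stay good, and their reductions change only by an isomorphism. So we assume $g_1,g_2\in A$, and we put $h=\max(\deg g_1,\deg g_2)$.

We use the standard facts on which the statements above already rely [Gek], [Yu]. The ring $E_p$ is an $A$-order in the quadratic field $F(\pi_p)$. Moreover $\mu_p\in\mathbb F_q^\times$, and $a_p\in A$ has degree at most $\frac12\deg p$.

Completing the square, write $E_p=A\oplus A\omega_p$ with $\omega_p^2\in A$. This basis has discriminant $4\omega_p^2$, so we may take $\Delta_p=\omega_p^2$. This is a non-square in $A$. Write
$$\pi_p=-a_p/2+b_p\omega_p,\qquad 0\ne b_p\in A .$$
Then $a_p^2-4\mu_pp=4b_p^2\Delta_p$, so
$$|b_p|^2\,|\Delta_p|=|a_p^2-4\mu_pp|\le|p|. \tag{1}$$

## 3. Proof of Theorem 1

**Proposition 4.** *Let $D\in A$ be a non-square of degree $d$. There is a nonzero $R_D\in A$ with*
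$$\deg R_D\le(2h+3)(d+2)\,q^{d+2}$$
*that is divisible by every good prime $p$ with $\Delta_p=D$.*

*Proof.* Comparing coefficients of $\tau^n$ shows that $\sum u_n\tau^n$ commutes with $\psi_T$ if and only if
$$(T^{q^n}-T)\,u_n=\sum_{i=1}^{\min(n,2)}\left(g_i\,u_{n-i}^{q^i}-g_i^{q^{n-i}}u_{n-i}\right)\qquad\text{for all }n\ge1. \tag{2}$$
The same equations, read modulo $p$, describe the endomorphisms of $\bar\psi$.

*Step 1: a nonzero coefficient.* Let $(U_n)$ be the solution of (2) with $U_0=\sqrt D$. Since $q$ is odd, every $U_n$ lies in $F\sqrt D$.

Suppose $U_{d+1}=U_{d+2}=0$. Then (2) gives $U_n=0$ for all $n>d$. So $\sum U_n\tau^n$ is an endomorphism of ψ with constant term $\sqrt D\notin A$, which contradicts $\operatorname{End}_{\overline F}(\psi)=A$. We can therefore fix $N\in\{d+1,d+2\}$ with $U_N\neq0$.

*Step 2: its denominator.* Put $C_0=1$ and $C_n=(T^{q^n}-T)C_{n-1}^q$. Then $\deg C_n=nq^n$, and $C_{n-i}^{q^i}$ divides $C_{n-1}^q$ for $1\le i\le n$. Multiplying (2) by $C_{n-1}^q$ shows that $v_n=C_nu_n$ satisfies
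$$v_n=\sum_{i=1}^{\min(n,2)}\left(g_i\,\frac{C_{n-1}^q}{C_{n-i}^{q^i}}\;v_{n-i}^{q^i}-g_i^{q^{n-i}}\,\frac{C_{n-1}^q}{C_{n-i}}\;v_{n-i}\right). \tag{3}$$
This recurrence has coefficients in $A$. Hence $C_nU_n\in A\sqrt D$ for all $n$, and
$$R_D:=(C_NU_N)^2$$
is a nonzero element of $A$.

*Step 3: its size.* Put $\deg(a\sqrt D)=\deg a+d/2$ for $a\in F$. We claim that $\deg U_n\le(d/2+nh)q^n$. This holds for $n=0$. If it holds below $n$, then each term on the right of (2) has degree at most $(d/2+nh)q^n$, and dividing by $T^{q^n}-T$ only lowers the degree. This proves the claim, and so
$$\deg R_D\le\big(d+2N(h+1)\big)q^N\le(2h+3)(d+2)q^{d+2}.$$

*Step 4: reduction.* Suppose $\Delta_p=D$, and write $\omega_p=\sum u_n\tau^n\in\mathbb F_p\{\tau\}$. The element $\omega_p^2=\bar\psi_D$ has $\tau$-degree $2d$ and constant term $D\bmod p$. Thus $u_N=0$ and $u_0^2=D\bmod p$.

So $\sqrt D\mapsto u_0$ defines an $A$-algebra homomorphism $A[\sqrt D]\to\mathbb F_p$. The sequences $(C_nU_n)$ and $(C_nu_n)$ both satisfy (3), so by induction this homomorphism sends $C_nU_n$ to $C_nu_n$. It therefore sends $R_D$ to $(C_Nu_N)^2=0$. That is, $p\mid R_D$. ∎

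*Proof of Theorem 1.* Proposition 4 with $D=\Delta_p$ gives
$$\deg p\le(2h+3)q^2\,(\deg\Delta_p+2)\,|\Delta_p| .$$
If $|\Delta_p|\ge\deg p$, the theorem is immediate. Otherwise $\deg\Delta_p+2\ll\log\log|p|$, and the displayed inequality gives the theorem. ∎

**Example.** Take $D=T$ and $s=\sqrt T$, and let $j=g_1^{q+1}/g_2$. Then (2) gives
$$U_1=\frac{g_1}{s^q+s},\qquad U_2=\frac{g_2}{s^{q^2}+s}\left(1-\frac{j}{(s^q+s)^{q+1}}\right).$$
The recurrence thus produces the singular modulus $(s^q+s)^{q+1}$ of $A[\sqrt T]$ without any CM theory.

## 4. Proof of Corollary 2

**Lemma 5.** *Let $p$ be good and let $m\in A$ be prime to $p$. Then $\pi_p$ acts on the $m$-torsion $\bar\psi[m]$ as an element of $A$ if and only if $m\mid b_p$.*

*Proof.* If $m\mid b_p$, then $\pi_p$ acts as $-a_p/2$.

Conversely, suppose $\pi_p$ acts as $c\in A$. Divide on the right in $\mathbb F_p\{\tau\}$:
$$\pi_p-\bar\psi_c=w\bar\psi_m+r,\qquad \deg_\tau r<\deg_\tau\bar\psi_m .$$
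The remainder $r$ vanishes at all roots of the separable polynomial $\bar\psi_m(X)$, so $r=0$. Both $w\bar\psi_m$ and $\bar\psi_m$ commute with $\bar\psi_T$, and $\mathbb F_p\{\tau\}$ is a domain, so $w\in E_p$. Thus $\pi_p-c\in mE_p$. Comparing coefficients of $\omega_p$ gives $m\mid b_p$. ∎

*Proof of Corollary 2.* Take $m=d_{1,p}$. The polynomial $\bar\psi_m(X)$ has degree $|m|^2$ and has $|m|^2$ distinct roots in $\mathbb F_p$. So it is separable, which means $p\nmid m$, and $\pi_p$ acts trivially on $\bar\psi[m]$. Lemma 5 gives $d_{1,p}\mid b_p$. By (1),
$$|d_{2,p}|=\frac{|p|}{|d_{1,p}|}\ge\frac{|p|}{|b_p|}\ge|p|^{1/2}|\Delta_p|^{1/2}.$$
Now apply Theorem 1. ∎

## 5. Proof of Theorem 3

We quote two standard results. Neither involves the hypothesis on $\operatorname{End}(\psi)$, and the original proof also depends on both.

**(A) Effective Chebotarev** [FJ, Proposition 6.4.8]. Let $J/F$ be a finite Galois extension with genus $g$ and constant field $\mathbb F_{q^c}$, and put $\delta=c/[J:F]$. Let $P(x)$ be the number of places of $F$ of degree $x$ that split completely in $J$. If $c\nmid x$, then $P(x)=0$. If $c\mid x$, then
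$$xP(x)=\delta q^x+O\big((1+\delta g)\,q^{x/2}\big),$$
with an absolute implied constant.

**(B) Division fields.** For nonconstant $m\in A$, the constant field of $F(\psi[m])$ has degree $O(1)$ over $\mathbb F_q$ [Gos, Remark 7.1.9]. The genus of $F(\psi[m])$ is $O\big([F(\psi[m]):F]\deg m\big)$ [Gar, Corollary 7].

For integers $x,k\ge1$ and monic nonconstant $m\in A$, put
$$S(x,k)=x\cdot\#\{p\text{ good}:\deg p=x,\ \deg b_p\ge k\},$$
$$S_m(x)=x\cdot\#\{p\text{ good}:\deg p=x,\ m\mid b_p\}.$$
By (1), the first assertion of Theorem 3 says that $S(x,k)\ll kq^{x-k/3}$.

*Step 1: few primes have very large $b_p$.* By (1), a prime counted in $S(x,k)$ has $\deg\Delta_p\le x-2k$. In particular $S(x,k)=0$ if $x<2k$. Otherwise there are at most $q^{x-2k+1}$ possible values $D$ of $\Delta_p$. For each of them, Proposition 4 shows that the primes with $\Delta_p=D$ have total degree at most $\deg R_D\ll xq^{x-2k}$. Hence, for all $x,k\ge 1$,
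$$S(x,k)\ll x\,q^{2x-4k}. \tag{4}$$

*Step 2: $m\mid b_p$ is a splitting condition.* Let $m$ be monic of degree $n\ge1$, and put $L=F(\psi[m])$. The elements of $\operatorname{Gal}(L/F)$ that act on $\psi[m]$ as elements of $A$ form a central subgroup. Let $J_m$ be its fixed field. Let $\mathbb F_{q^{c_m}}$ be the constant field of $J_m$, and put $\delta_m=c_m/[J_m:F]$.

Suppose $p\nmid mg_2$. Then $\psi_m(X)$ reduces modulo $p$ to a separable polynomial of the same degree. So $p$ is unramified in $L$, and reduction at a prime above $p$ gives an $A$-module isomorphism $\psi[m]\to\bar\psi[m]$ that carries the Frobenius element to $\pi_p$. By Lemma 5, $m\mid b_p$ if and only if $p$ splits completely in $J_m$. The remaining places of $F$, namely ∞ and the primes dividing $mg_2$, have total degree $O(n)$.

Let $\mathbb F_{q^{c_L}}$ be the constant field of $L$. The Riemann–Hurwitz formula gives
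$$[L:J_m]\,c_m\,(g(J_m)-1)\le c_L\,(g(L)-1).$$
By (B), it follows that $c_m\ll1$ and $\delta_m\,g(J_m)\ll n$. So (A) gives, uniformly in $m$ and $x$,
$$S_m(x)=\mathbf 1_{c_m\mid x}\;\delta_m\,q^x+O\big(nq^{x/2}\big). \tag{5}$$

*Step 3: the densities $\delta_m$ are small.* We bound $\delta_m$ by comparing (4) and (5) in one well-chosen degree. Let $z$ be the least multiple of $c_m$ with $z\ge8n/3$, so that $z=8n/3+O(1)$. Since $b_p\neq0$, we have $S_m(z)\le S(z,n)$. Therefore
$$\delta_m\ll z\,q^{z-4n}+n\,q^{-z/2}\ll n\,q^{-4n/3}. \tag{6}$$
There are $q^n$ monic polynomials of degree $n$, so this bound is summable over $m$. It takes the place of the open image theorem.

*Step 4: summation.* We may assume $k\le x/2$. Put $y=\lceil3x/10\rceil$. A prime counted in $S(x,k)$ either has $\deg b_p\ge y$, or is counted in $S_m(x)$ for some monic $m$ with $k\le\deg m<y$. By (4), (5) and (6),
$$S(x,k)\ll xq^{2x-4y}+\sum_{k\le n<y}q^n\left(nq^{x-4n/3}+nq^{x/2}\right)\ll xq^{4x/5}+kq^{x-k/3}.$$
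Since $xq^{4x/5}\ll q^{5x/6}\le q^{x-k/3}$, this proves the first assertion of Theorem 3.

For the second assertion take $k=\lceil f(x)/2\rceil$. By (1), a good prime of degree $x$ fails the stated inequality exactly when $\deg b_p\ge k$. So the primes of degree $x$ that are bad or fail the inequality number $\varepsilon_xq^x/x$, where $\varepsilon_x\to0$. There are $(1+o(1))q^x/x$ primes of degree $x$ in all, which gives the proportion $1-o(1)$.

Finally, as $s\to1^+$, the sum of $|p|^{-s}$ over the exceptional primes is
$$\sum_{x\ge1}\varepsilon_x\frac{q^{(1-s)x}}{x}=o\left(\sum_{x\ge1}\frac{q^{(1-s)x}}{x}\right),$$
because $\varepsilon_x\to0$ and the sum on the right tends to infinity. So the exceptional primes have Dirichlet density 0. ∎
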